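\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\ind}{\mathbf{1}}

\title{Two supermartingales for interacting patches \\ subject to an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We revisit Lanchier's stochastic multi-patch model with a strong Allee effect.
 He proved that a species introduced in a single patch is unlikely to invade a large complete graph, but that, when the
 Allee threshold is small, it invades a ring of any size with probability bounded away from zero.
 We derive each of these theorems from one explicit supermartingale, with no dynamic graph, block construction or
 percolation estimate.
 The proofs use only connectedness and bounds on the degrees, and they improve both results.
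 For a fixed migration factor, invasion of a connected regular graph is likely when the product of the threshold and
 the degree is small, and unlikely when this product is large.
\end{abstract}

\section{Introduction}
\label{sec:intro}

 A population with a strong Allee effect declines when its density is below a certain threshold.
 Migration is then a mixed blessing: it is the only way to reach new patches, but it also dilutes the population.
 Kang and Lanchier \cite{KL} modeled this conflict on two patches, and Lanchier \cite{L} extended their stochastic model
 to a network.
 Throughout, the network $G = (V, E)$ is a finite connected graph with $N \geq 2$ vertices, and a configuration
 $\eta : V \to [0, 1]$ records the density in each patch.
 The parameters are an Allee threshold $\theta \in (0, 1)$ and a migration factor $\mu \in (0, 1/2]$.
 Every edge and every vertex carries an independent Poisson clock of rate one.
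\begin{itemize}
 \item {\bf Mixing events} -- When the clock of an edge $xy$ rings, the densities $(u, v)$ at its endpoints are replaced by
  $$ ((1 - \mu) \,u + \mu v, \ \mu u + (1 - \mu) \,v). $$
  We write $\sigma_{xy} \,\eta$ for the resulting configuration.
 \item {\bf Local events} -- When the clock of a vertex $x$ rings, its density becomes 1 if $\eta (x) > \theta$ and
  0 if $\eta (x) < \theta$.
  If $\eta (x) = \theta$, a fair coin decides between 0 and 1.
\end{itemize}
 The two theorems of \cite{L} show that the fate of an invader depends on the network.
 On the complete graph, the proof there encodes the early mixing events in a growing binary tree and estimates the size
 of the tree, the time of the first collision and the time needed to dilute the population.
 On the ring, it compares the process on $\mathbb Z$ with dependent oriented percolation \cite{D84, D95} and then controls
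 the region between two open paths.
 We are not aware of other proofs.
 Survival and extinction for different patch models with an Allee effect are studied in \cite{B, FL}, where survival
 also rests on comparisons with percolation.

 Our approach is to forget where the population is, and to follow only how much of it lies at high density.
 The general techniques are not new.
 That convex energies decrease under mixing is a standard tool for the averaging process \cite{AL} and the Deffuant
 model; see \cite[Proposition 3.2]{GGL} and \cite{HH}.
 Exponentiating a quantity with positive drift is the classical gambler's ruin argument.
 Lanchier \cite{L2} applied it, in a model with sexual reproduction, to the population of two adjacent patches as an input
 to a block construction.
 What we add is a pair of functionals of the whole configuration whose drifts can be read off from the rules above.

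\section{Main results}
\label{sec:results}

 The process starts with one vertex in state 1 and the others in state 0.
 As in \cite{L}, \emph{global expansion} and \emph{global extinction} are the events that it reaches the constant
 configuration 1 and the constant configuration 0, respectively.
 Let $p_G (\theta, \mu)$ be the probability of global expansion, written $p_N^+ (\theta, \mu)$ for the complete graph and
 $p_N^- (\theta, \mu)$ for the ring with $N$ vertices.
 The last sentences of the following two statements are Theorems 1 and 2 of \cite{L}.

\begin{theor}
\label{thm:complete}
 Suppose that every vertex has degree at least $d$, where $\theta d > 2$. Then
 $$ p_G (\theta, \mu) \ \leq \ \frac{1}{\mu \,(\theta d - 2)}. $$
 In particular, for all $\theta, \mu > 0$, we have $p_N^+ (\theta, \mu) \to 0$ as $N \to \infty$.
\end{theor}

\begin{theor}
\label{thm:ring}
 Suppose that every vertex has degree at most $D$, and that $\theta \leq \min \,(\mu / 2, 1 / (8D))$. Then
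 $$ p_G (\theta, \mu) \ \geq \ 1 - 2^{- 1 / (4 D \theta)} \ \geq \ 3/4. $$
 In particular, $\inf_N \,p_N^- (\theta, \mu) > 0$ whenever $\theta < \mu^2 \,(1 - \mu)^{1140}$.
\end{theor}

 The special cases follow by taking $d = N - 1$ and $D = 2$, and noting that
 $$ \mu^2 \,(1 - \mu)^{1140} \ \leq \ \mu^2 \,(1 - \mu)^2 \ \leq \ \min \,(\mu / 2, 1/16). $$
 The two bounds also identify the relevant scale.
 For fixed $\mu$, along any sequence of thresholds and connected $d$-regular graphs, the probability of global expansion
 tends to one if $\theta d \to 0$ and to zero if $\theta d \to \infty$.
 We do not address the exact critical thresholds conjectured in \cite{L} for random initial configurations.

\section{Preliminary results}
\label{sec:preliminary}

 Global expansion depends on the order of the events but not on their times, so we work in discrete time.
 Let $\eta_n$ be the configuration after $n$ clock rings.
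 At each step, one of the $R := |V| + |E|$ clocks is chosen uniformly and independently of the past.
 To check that a process is a supermartingale, it is therefore enough to check that its increments, summed over the
 $R$ possible choices, are nonpositive for every outcome of the coins.

 The only outside result we need is the maximal inequality, a direct consequence of optional stopping:
 if $(X_n)$ is a nonnegative supermartingale and $a > 0$, then
\begin{equation}
\label{eq:maximal}
  P \,(X_n \geq a \ \hbox{for some} \ n) \ \leq \ E \,(X_0) / a.
\end{equation}
 The next lemma, used for Theorem \ref{thm:ring}, says that a population that stays above the threshold somewhere
 eventually fills the graph.

\begin{lemma}
\label{lem:fill}
 Let $\theta < \mu$.
 Almost surely, either global expansion occurs or $\max_x \eta_n (x) \leq \theta$ for some $n$.
\end{lemma}
\begin{proof}
 Consider a configuration in which some density exceeds $\theta$.
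 One local event produces a vertex in state 1.
 If $x$ is in state 1 and its neighbor $y$ is not, then mixing along $xy$ leaves both densities at least $\mu > \theta$,
 and local events at $x$ and $y$ put both in state 1.
 No other vertex is affected.
 As $G$ is connected, some sequence of at most $3N$ choices thus leads to global expansion, and the process follows it
 with probability at least $R^{-3N}$.
 By the Markov property, the probability that neither alternative has occurred by step $3Nk$ is at most
 $(1 - R^{-3N})^k$, which tends to zero as $k \to \infty$.
\end{proof}

\section{The process on the complete graph}
\label{sec:complete}

 Here we prove Theorem \ref{thm:complete}, for any graph satisfying its assumption.
 Only vertices at or above the threshold can create mass.
 While they wait to do so, they dissipate a convex energy at a rate of order $d$, and the initial supply of energy is
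 at most one.
 Writing $s^+ = \max \,(s, 0)$, define
 $$ H (\eta) := \sum_{x \in V} \,(\eta (x) - \theta / 2)^+, \qquad
    A (\eta) := \{x \in V : \eta (x) \geq \theta \}, \qquad
    c := \mu \,(\theta d - 2). $$

\begin{lemma}
\label{lem:energy}
 If $\sum_x \eta (x) \leq 1$, then $\sum_{xy \in E} \,[H (\eta) - H (\sigma_{xy} \,\eta)] \geq c \,|A (\eta)|$.
\end{lemma}
\begin{proof}
 Each term is nonnegative because $s \mapsto (s - \theta / 2)^+$ is convex.
 We keep only the edges $xy$ with $u := \eta (x) \geq \theta$ and $v := \eta (y) < \theta / 2$.
 Mixing along such an edge moves the mass $m := \mu \,(u - v)$ from $x$ to $y$, and $u - m \geq u/2 \geq \theta / 2$.
 Hence $H$ decreases by
 $$ m - (v + m - \theta / 2)^+ \ = \ \min \,(m, \theta / 2 - v) \ \geq \ \mu \,(\theta - 2v). $$
 Each of these edges has exactly one endpoint in $A (\eta)$, so the sum is at least
 \[ \sum_{x \in A (\eta)} \ \sum_{y \,: \,xy \in E} \mu \,(\theta - 2 \eta (y))^+ \ \geq \ |A (\eta)| \ \mu \,(\theta d - 2). \qedhere \]
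\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
 Let $\tau$ be the first $n$ such that step $n$ is a local event at a vertex of $A (\eta_{n - 1})$.
 Before $\tau$, local events only empty vertices and mixing events conserve mass, so the total mass is at most one.
 Global expansion therefore requires $\tau < \infty$.
 Set
 $$ X_n := H (\eta_n) \ \ \hbox{for} \ n < \tau \qquad \hbox{and} \qquad X_n := c \ \ \hbox{for} \ n \geq \tau. $$
 On the event $n < \tau$, consider the possible choices at the next step.
 Each vertex of $A (\eta_n)$ increases $X$ by at most $c$, and the other vertices do not increase it.
 By Lemma \ref{lem:energy}, the decreases due to the edges add up to at least $c \,|A (\eta_n)|$.
 Thus $(X_n)$ is a nonnegative supermartingale with $X_0 \leq 1$, and \eqref{eq:maximal} gives
 \[ p_G (\theta, \mu) \ \leq \ P \,(\tau < \infty) \ \leq \ 1 / c. \qedhere \]
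\end{proof}

 The same argument shows that global extinction has probability at least $1 - 1/c$.
 Indeed, almost surely some $N$ consecutive steps are local events at all $N$ vertices, and on $\{\tau = \infty \}$
 these steps empty the graph.

\section{The process on the ring}
\label{sec:ring}

 We now prove Theorem \ref{thm:ring}, again for any graph satisfying its assumptions.
 The quantity to follow is the mass held by the vertices above the threshold,
 $$ M (\eta) \ := \ \sum_{x \in V} \ \eta (x) \ \ind \{\eta (x) > \theta \}. $$
 Call a vertex $x$ \emph{fragile} if $\theta < \eta (x) \leq \theta / \mu$.
 The point is that $M$ can only decrease at an edge touching a fragile vertex, and then only by a little,
 whereas a local event at that vertex increases $M$ by a lot.

\begin{lemma}
\label{lem:mass}
 Let $\theta \leq \mu / 2$.
\begin{enumerate}
 \item[(a)] A local event never decreases $M$. At a fragile vertex, it increases $M$ by at least $1/2$.
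 \item[(b)] A mixing event decreases $M$ by at most $2 \theta$. If neither endpoint is fragile, it does not decrease $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
 (a) A local event raises the contribution of a vertex above the threshold to 1, and any other vertex contributed
 nothing beforehand.
 A fragile vertex has density at most $\theta / \mu \leq 1/2$.

 (b) Let $u \geq v$ be the two densities before the event.
 The pair contributes at most $u + v$ before the event.
 It contributes at least $u + v - 2 \theta$ afterwards, since mass is conserved and an uncounted vertex holds at
 most $\theta$.
 If neither endpoint is fragile, then $u \leq \theta$ or $u > \theta / \mu$.
 In the first case the pair contributed nothing.
 In the second case both new densities are at least $\mu u > \theta$, so the pair contributes all of $u + v$ afterwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
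 Let $\lambda := 1 / (4 D \theta) \geq 2$ and $Y_n := 2^{- \lambda M (\eta_n)}$, and suppose that $\eta_n$ has $k$ fragile
 vertices.
 By Lemma \ref{lem:mass}, the possible choices at the next step act on $Y$ as follows.
\begin{itemize}
 \item Each of the $k$ fragile vertices multiplies $Y$ by at most $2^{- \lambda / 2} \leq 1/2$.
 \item Each of the at most $kD$ edges touching a fragile vertex multiplies $Y$ by at most
  $2^{2 \lambda \theta} = 2^{1 / (2D)} \leq 1 + 1 / (2D)$, since $2^s \leq 1 + s$ for $s \in [0, 1]$.
 \item No other choice increases $Y$.
\end{itemize}
 The increments therefore add up to at most
 $$ \Big(- \frac{k}{2} + \frac{kD}{2D} \Big) \,Y_n \ = \ 0, $$
 so $(Y_n)$ is a nonnegative supermartingale with $Y_0 = 2^{- \lambda}$.
 By Lemma \ref{lem:fill}, if global expansion fails then almost surely $M (\eta_n) = 0$, that is $Y_n = 1$, for some $n$.
 We conclude from \eqref{eq:maximal} that
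 \[ 1 - p_G (\theta, \mu) \ \leq \ P \,(Y_n \geq 1 \ \hbox{for some} \ n) \ \leq \ 2^{- \lambda} \ \leq \ 1/4. \qedhere \]
\end{proof}

\end{document}
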